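\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\parent}{par}
\DeclareMathOperator{\Ann}{Ann}

\title{Construction of universal cycles for subspaces\\ of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal cycle for the $k$-dimensional subspaces of $\F_q^n$ is a cyclic sequence of vectors in which each such subspace occurs exactly once as the span of $k$ consecutive vectors. Apart from the easy case $k=n-1$, earlier constructions are limited to $k\le 3$. We prove that these cycles exist for every prime power $q$ and all $1\le k<n$. This settles a problem that goes back to Chung, Diaconis, and Graham [Discrete Math.\ (1992)]. A parent rule divides the subspaces into classes and puts the classes in order, and a lemma on opposite flags allows each class to be joined to the next. Given suitable primitive polynomials, the cycle can be generated in amortized time per vector, and in space, polynomial in $n$ and $\log q$.
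\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

Universal cycles were introduced by Chung, Diaconis, and Graham~\cite{CDG} to extend de Bruijn sequences to other combinatorial objects. One of the families they proposed for study is the set $\G_q(k,n)$ of $k$-dimensional subspaces of $\F_q^n$. Let $N=|\G_q(k,n)|$. A \emph{universal cycle} for $\G_q(k,n)$ is a cyclic sequence $v_1v_2\cdots v_N$ of vectors such that every member of $\G_q(k,n)$ equals $\spn{v_i,\ldots,v_{i+k-1}}$ for exactly one $i$, with indices taken modulo $N$.

\begin{example}\label{ex:first}
Write each vector of $\F_2^4$ as a hexadecimal digit. The cyclic sequence
\[
\mathtt{1253764\ C5D9\ 283A18\ 697F\ 2C3E1C\ 6D7B\ EAF4}
\]
has $35$ consecutive pairs, including the pair $\mathtt{41}$ in the wraparound. They span the $35$ two-dimensional subspaces, so the sequence is a universal cycle for $\G_2(2,4)$.
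\end{example}

For $k=n\ge 2$ there is no universal cycle, since a cyclic sequence of length one cannot span the space. For $k=1$, any list with one nonzero vector from each subspace will do. For $k=n-1$, the powers of a primitive element of $\F_{q^n}$ give a solution. The remaining cases are the substance of the problem.

\begin{quote}
\emph{For which $q$, $k$, and $n$ is there a universal cycle for $\G_q(k,n)$?}
\end{quote}

Jackson, Buhler, and Mayer~\cite{JBM} settled the case $k=2$ in 2009, and Chi, Kang, and Hsieh~\cite{CKH} later gave algebraic constructions for it. Recently, Hsieh and Kang~\cite{HK} constructed universal cycles for $k=3$. We know of no earlier construction with $4\le k\le n-2$.

\begin{framed}
\noindent\textbf{Main result}: For every prime power $q$ and all $1\le k<n$, there is a universal cycle for $\G_q(k,n)$. Given a primitive polynomial over $\F_q$ of each degree up to $k+1$, it can be generated in $\mathrm{poly}(n,\log q)$-amortized time per vector using $\mathrm{poly}(n,\log q)$ space.
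\end{framed}

We describe our construction by a parent rule, following the work of Gabri\'c and Sawada~\cite{GS} on orientable sequences. They split the strings to be covered into disjoint cycles, and join the cycles according to a parent rule whose children can be found locally. A traversal of the resulting tree then outputs the sequence one class at a time. Our rule adds the first missing basis vector to a subspace. It is the linear analogue of flipping the first $0$ of a string, one of the simple parent rules reviewed in~\cite{GS}. Here the rule determines both the classes and their order, and each class is joined to the next one in the traversal.

Two new difficulties arise. A subspace has many bases, so sequences chosen independently for two classes need not share the $k-1$ vectors required for a join. We show that the sequence for a class can always be chosen to fit its neighbors. In addition, subspaces that contain a fixed vector cannot be listed on their own. We cover them in runs of length at most $k$, separated by subspaces that avoid the vector.

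\medskip
\noindent\textbf{Outline.}
Section~\ref{sec:prelim} fixes notation, proves the lemma on flags, and describes how sequences are joined. Section~\ref{sec:parent} presents the parent rule and divides the nodes of its tree into light and heavy ones. Sections~\ref{sec:light} and~\ref{sec:heavy} construct the sequences for these two kinds of node. Section~\ref{sec:join} joins them into a universal cycle, and Section~\ref{sec:alg} analyzes its generation. Section~\ref{sec:conc} lists some open problems.

\subsection{Related work}

The corresponding problem for $k$-subsets of an $n$-set has a divisibility obstruction. Glock, Joos, K\"uhn, and Osthus~\cite{GJKO} proved that it is the only obstruction when $n$ is large in terms of $k$. Our result shows that subspaces require neither a divisibility condition nor a large $n$. Universal cycles for affine lines and affine planes are constructed in~\cite{KC} and~\cite{HK}, respectively.

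Consecutive subspaces in a universal cycle meet in dimension $k-1$, so they form a Gray code. Schwartz~\cite{Schwartz} constructed cyclic Gray codes for $\G_q(k,n)$ for all parameters. A universal cycle asks for more, since each vector must remain in $k$ successive subspaces. Theorem~\ref{thm:order} below is a Gray code of Schwartz's kind with one extra property. For strings, generating a universal cycle by concatenating pieces in the order of a tree traversal is developed in~\cite{SSTW}.

%=====================================================================
\section{Preliminaries}\label{sec:prelim}
%=====================================================================

All vector spaces are finite-dimensional over $\F_q$. A \emph{hyperplane} is a subspace of codimension one. Two subspaces of equal dimension are \emph{adjacent} if their intersection is a hyperplane of each. We write $H^*$ for the dual space of $H$, and $\Ann W$ for the space of functionals that vanish on $W$. A space of dimension $k+1$ has exactly $q^k$ hyperplanes that avoid a given nonzero vector.

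No space is the union of two hyperplanes. Indeed, if $x$ is outside the first and $y$ is outside the second, then one of $x$, $y$, $x+y$ is outside both.

\subsection{Opposite flags}

A \emph{flag} $A$ in a $k$-dimensional space is a chain $A_0\subset A_1\subset\cdots\subset A_k$ with $\dim A_j=j$. The flag of an ordered basis $b_1,\ldots,b_k$ consists of the spaces $\spn{b_1,\ldots,b_j}$. Flags $A$ and $C$ are \emph{opposite} if $A_j\cap C_{k-j}=0$ for all $j$.

The next lemma restates, in linear algebra, a standard kind of argument about opposite chambers in buildings (see~\cite{AB} for background). We include a proof. The lemma holds for $q=2$, which is important here.

\begin{lemma}\label{lem:flags}
Let $E$ and $E'$ have dimension $k$. For any flags $C,D$ in $E$ and $A,B$ in $E'$, there is a linear isomorphism $g:E\to E'$ such that $gC$ is opposite to $A$ and $gD$ is opposite to $B$.
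\end{lemma}

\begin{proof}
For each $j$, choose a vector in $D_j\setminus D_{j-1}$ that lies in $C_{\pi(j)}$ with $\pi(j)$ as small as possible. The values $\pi(j)$ are distinct: if two were equal, subtracting a multiple of the earlier vector from the later one would lower its value. Call the $j$-th vector $c_{\pi(j)}$. Then $C$ is the flag of $c_1,\ldots,c_k$, and $D$ is the flag of $c_{\pi(1)},\ldots,c_{\pi(k)}$.

It suffices to find a basis $b_1,\ldots,b_k$ of $E'$ whose flag is opposite to $A$, such that the flag of $b_{\pi(1)},\ldots,b_{\pi(k)}$ is opposite to $B$. We can then set $g(c_j)=b_j$. We show that such a basis exists for every permutation $\pi$, by induction on its number of inversions.

If $\pi$ is the identity, choose $b_1,b_2,\ldots,b_k$ in turn, with $b_j$ outside the two hyperplanes
\[
\spn{b_1,\ldots,b_{j-1}}+A_{k-j}\qquad\text{and}\qquad\spn{b_1,\ldots,b_{j-1}}+B_{k-j}.
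\]
Otherwise, $\pi$ is obtained from a permutation $\sigma$ with fewer inversions by swapping two entries $\sigma(i)<\sigma(i+1)$. Take a basis that works for $\sigma$. The hyperplane
\[
J=\spn{b_{\sigma(1)},\ldots,b_{\sigma(i-1)}}+B_{k-i}
\]
does not contain $b_{\sigma(i)}$. If it contains $b_{\sigma(i+1)}$, replace that vector by $b_{\sigma(i+1)}+b_{\sigma(i)}$. The flag of $b_1,\ldots,b_k$ is unchanged because $\sigma(i)<\sigma(i+1)$. For $j\ne i$, the span of $b_{\pi(1)},\ldots,b_{\pi(j)}$ equals the original span of $b_{\sigma(1)},\ldots,b_{\sigma(j)}$, so it is a complement of $B_{k-j}$. For $j=i$, it is a complement of $B_{k-i}$ because $b_{\pi(i)}=b_{\sigma(i+1)}\notin J$.
\end{proof}

\subsection{Cycle joining}

A \emph{$k$-walk}, or simply a \emph{walk}, is a sequence of at least $k$ vectors in which any $k$ consecutive vectors are linearly independent. The spans of these $k$-tuples are its \emph{windows}. A walk \emph{lists} a set of subspaces if its windows are the members of the set, each occurring once. Suppose a walk lists $\G_q(k,n)$, and its first and last $k-1$ vectors are the same. Then deleting its first $k-1$ vectors leaves a universal cycle.

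Classical cycle joining splices two sequences at a conjugate pair, that is, at a common substring of length $k-1$. For subspaces, less than equality is needed.

Let $k\ge2$, and fix a nonzero vector $e$. A \emph{port} is a tuple $u=(u_1,\ldots,u_{k-1})$ such that $e,u_1,\ldots,u_{k-1}$ are independent. The port \emph{faces} the space $\spn{e,u_1,\ldots,u_{k-1}}$. Let $u$ and $z$ be ports.
\begin{itemize}
\item A walk \emph{accepts} $u$ if its first $k-1$ vectors $u'_1,\ldots,u'_{k-1}$ satisfy
\[\spn{u'_1,\ldots,u'_j}=\spn{u_1,\ldots,u_j}\qquad\text{for }1\le j<k.\]
\item A walk \emph{leads to} $z$ if its last $k-1$ vectors $z'_1,\ldots,z'_{k-1}$ satisfy
\[\spn{e,z'_j,\ldots,z'_{k-1}}=\spn{e,z_j,\ldots,z_{k-1}}\qquad\text{for }1\le j<k.\]
In this case $z'$ is a port, and it faces the same space as $z$.
\end{itemize}

\begin{lemma}\label{lem:join}
Let $P$ and $P'$ be walks.
\begin{enumerate}
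\item[(a)] Suppose $P$ ends with a port $u$, and $P'$ accepts $u$. Deleting $u$ from the end of $P$ and appending $P'$ gives a walk whose windows are those of $P$ followed by those of $P'$.
\item[(b)] Suppose $P$ begins with a port $z$ followed by $e$, and $P$ leads to $z$. If the first $k$ positions of $P$ are disjoint from its last $k-1$ positions, then replacing the first $k-1$ vectors by the last $k-1$ vectors changes no window.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a window of $P$ that uses any of the last $k-1$ positions uses a prefix of them. For (b), a window that uses any of the first $k-1$ positions uses a suffix of them together with $e$. In both cases its span is unchanged.
\end{proof}

%=====================================================================
\section{A parent rule for subspaces}\label{sec:parent}
%=====================================================================

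In this section, assume $2\le k\le n-2$. Let $e_1,\ldots,e_n$ be a basis of $V=\F_q^n$, and let $V_j=\spn{e_1,\ldots,e_j}$, with $V_0=0$. For a subspace $S$, let $\rho(S)$ be the largest $j$ such that $V_j\subseteq S$.

For $0\le i\le n-k$, the \emph{nodes at level $i$} are the subspaces of dimension $k+i$ that contain $V_i$. Level $0$ is $\G_q(k,n)$, and the only node at level $n-k$ is $V$.

\begin{framed}
\noindent\textbf{Parent rule for subspaces:} Let $V$ be the root. For any other node $U$, let
\[
\parent(U)=U+\spn{e_j},\qquad\text{where $j$ is the smallest index such that } e_j\notin U.
\]
\end{framed}

The parent of a node at level $i$ is a node at level $i+1$, so the rule defines a tree. A node at level $i<n-k$ is \emph{heavy} if it contains $e_{i+1}$, and \emph{light} otherwise.

\begin{theorem}\label{thm:order}
For $1\le i<n-k$, the nodes at level $i$ have a cyclic order in which consecutive nodes are adjacent and no two heavy nodes are consecutive.
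\end{theorem}

The order comes from a depth-first traversal, so we first determine the children of a node.

\begin{lemma}\label{lem:children}
Let $S$ be a node at level $i\ge1$, and let $r=\rho(S)$. The children of $S$ are the hyperplanes of $S$ that contain $V_{i-1}$ but not $V_r$. Exactly $q^k$ of them are light, and fewer than $q^k$ are heavy.
\end{lemma}

\begin{proof}
Let $U$ be a hyperplane of $S$ containing $V_{i-1}$, and let $j$ be the smallest index with $e_j\notin U$. Then $\parent(U)=S$ if and only if $e_j\in S$. Since $V_{j-1}\subseteq S$, this is equivalent to $j\le r$, and hence to $V_r\not\subseteq U$.

As $r\ge i$, the light children correspond to all the hyperplanes of $S/V_{i-1}$ that avoid the image of $e_i$. There are $q^k$ of these. The heavy children correspond to some of the $(q^k-1)/(q-1)$ hyperplanes of $S/V_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
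Given any two distinct light children of a node, we can list all its children starting with the first and ending with the second, with no two heavy children consecutive. Indeed, the $q^k$ light children leave $q^k-1$ gaps, and by Lemma~\ref{lem:children} the heavy children fit into different gaps. Any two children of one node are adjacent. Applying this to the root proves the theorem for level $n-k-1$.

Now let $S_1,\ldots,S_m$ be the cyclic order at level $i\ge2$. We order level $i-1$ using the following observation.
\begin{quote}
If $S$ and $S'$ are adjacent nodes at level $i$, and $Y$ is a light child of $S$, then at least $q$ light children of $S'$ are adjacent to $Y$.
\end{quote}
To see this, note that $S\cap S'$ contains $e_i$ while $Y$ does not. Thus $W=Y\cap S'$ has codimension two in $S'$. It contains $V_{i-1}$ but not $e_i$. Of the $q+1$ hyperplanes of $S'$ that contain $W$, only one contains $e_i$. The other $q$ are light children of $S'$, and each meets $Y$ in $W$.

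Choose a light child $Y_1$ of $S_1$. For $j=1,\ldots,m-1$, choose a light child $Y'_j\ne Y_j$ of $S_j$, and then a light child $Y_{j+1}$ of $S_{j+1}$ adjacent to $Y'_j$. Finally, choose a light child $Y'_m\ne Y_m$ of $S_m$ adjacent to $Y_1$. This is possible by the observation, since $q\ge2$. List the children of each $S_j$ from $Y_j$ to $Y'_j$ as above, and concatenate these lists.
\end{proof}

The sets of children of the nodes $T$ at level $1$ partition $\G_q(k,n)$. They are our classes. With $e=e_1$, Lemma~\ref{lem:children} describes them as follows.
\begin{itemize}
\item If $T$ is light, its children are the hyperplanes of $T$ that avoid $e$.
\item If $T$ is heavy, its children are the hyperplanes of $T$ that do not contain $R=V_{\rho(T)}$. Here $e\in R$ and $\dim R\ge2$.
\end{itemize}

%=====================================================================
\section{Walks for light nodes}\label{sec:light}
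%=====================================================================

The following lemma with $L=q^k$ lists the children of a light node, with prescribed behavior at both ends. Smaller values of $L$ will be used for heavy nodes. The underlying order is that of a maximal-length shift register, with the zero state added.

\begin{lemma}\label{lem:light}
Let $k\ge2$, let $T$ have dimension $k+1$, and let $0\ne e\in T$. Let $u$ and $z$ be ports in $T$, and let $k+1\le L\le q^k$. There is a $k$-walk in $T$ that accepts $u$, leads to $z$, and lists exactly $L$ hyperplanes of $T$, all of which avoid $e$.
\end{lemma}

\begin{proof}
Choose a hyperplane $H$ of $T$ that contains $u_1,\ldots,u_{k-1}$ but not $e$. The hyperplanes of $T$ that avoid $e$ are the $q^k$ distinct spaces
\[
U(x)=\{\xi+x(\xi)e:\xi\in H\},\qquad x\in H^*.
\]
Let $\zeta_j\in H$ be the projection of $z_j$ along $e$. Define flags $A$ and $B$ in $H^*$ by
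\[
A_j=\Ann\spn{u_1,\ldots,u_{k-j}},\qquad B_j=\Ann\spn{\zeta_j,\ldots,\zeta_{k-1}}\qquad(1\le j<k).
\]

\smallskip
\noindent\textbf{Ordering the hyperplanes.}
Let $\alpha$ be a primitive element of $E=\F_{q^k}$. List $E$ as $a_1=0$ and $a_i=\alpha^{i-2}$ for $2\le i\le q^k$. The differences $\delta_i=a_{i+1}-a_i$ are
\[
\delta_1=1,\qquad \delta_i=(\alpha-1)\alpha^{i-2}\quad(2\le i<q^k).
\]
Any $k$ consecutive differences are independent over $\F_q$. For $\delta_1,\ldots,\delta_k$, this holds because they are polynomials in $\alpha$ of degrees $0,\ldots,k-1$. Every later $k$-tuple is a nonzero multiple of $(1,\alpha,\ldots,\alpha^{k-1})$.

Since $L-1\ge k$, we may let $C$ be the flag of $\delta_1,\ldots,\delta_k$, and $D$ the flag of $\delta_{L-1},\ldots,\delta_{L-k}$. By Lemma~\ref{lem:flags}, there is an isomorphism $g:E\to H^*$ with $gC$ opposite to $A$ and $gD$ opposite to $B$. Let
\[
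x_i=g(a_i)\quad(1\le i\le q^k),\qquad d_i=x_{i+1}-x_i=g(\delta_i)\quad(1\le i\le L-1).
\]
Extend the sequence $d_i$ by $k-1$ terms at each end, so that
\[
\spn{d_{1-j},\ldots,d_0}=A_j\qquad\text{and}\qquad\spn{d_L,\ldots,d_{L+j-1}}=B_j\qquad(1\le j<k).
\]
Any $k$ consecutive terms of $d_{2-k},\ldots,d_{L+k-2}$ are independent. Indeed, a $k$-tuple containing $j\ge1$ of the new terms spans either $A_j+gC_{k-j}$ or $B_j+gD_{k-j}$, and both of these spaces equal $H^*$.

\smallskip
\noindent\textbf{Choosing the vectors.}
For $1\le p\le L+k-1$, let $\xi_p\in H$ span the common kernel of $d_{p-k+1},\ldots,d_{p-1}$. For $p\le L+k-2$ we have $d_p(\xi_p)\ne0$, since $d_{p-k+1},\ldots,d_p$ are independent. On the other hand, $d_p$ vanishes on each of the next $k-1$ vectors $\xi_{p+1},\ldots,\xi_{p+k-1}$ that is defined. It follows that any $k$ consecutive vectors $\xi_p$ are independent.

Position $p$ belongs to window $i$ when $\max(1,p-k+1)\le i\le\min(p,L)$. The value $x_i(\xi_p)$ is the same for all these $i$, because the differences between the corresponding $x_i$ vanish on $\xi_p$. Using any such $i$, define
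\[
v_p=\xi_p+x_i(\xi_p)e.
\]
Then $v_i,\ldots,v_{i+k-1}$ are independent and lie in $U(x_i)$. Hence $v_1\cdots v_{L+k-1}$ is a walk with the distinct windows $U(x_1),\ldots,U(x_L)$.

\smallskip
\noindent\textbf{Checking the ends.}
Let $1\le j<k$. Since $x_1=0$, we have $v_p=\xi_p$ for $p<k$. The $j$ independent vectors $\xi_1,\ldots,\xi_j$ are annihilated by $\spn{d_{j-k+1},\ldots,d_0}=A_{k-j}$. Thus they span $\spn{u_1,\ldots,u_j}$, and the walk accepts $u$.

Similarly, the $k-j$ independent vectors $\xi_{L+j},\ldots,\xi_{L+k-1}$ are annihilated by $\spn{d_L,\ldots,d_{L+j-1}}=B_j$. Thus they span $\spn{\zeta_j,\ldots,\zeta_{k-1}}$, and the walk leads to $z$.
\end{proof}

%=====================================================================
\section{Walks for heavy nodes}\label{sec:heavy}
%=====================================================================

A heavy node also has children that contain $e$. Modulo $e$, they form a class of the same kind in one lower dimension. We take a walk for that class and insert $e$ repeatedly. Each insertion produces a run of windows containing $e$. Between two runs there is a single window that avoids $e$, and we are free to choose it.

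\begin{lemma}\label{lem:heavy}
Let $k\ge2$, let $T$ have dimension $k+1$, and let $R\subseteq T$ have dimension at least two. Let $0\ne e\in R$, let $u$ be a port in $T$, and let $Q$ be a hyperplane of $T$ that contains $e$ but not $R$. There is a $k$-walk that lists the hyperplanes of $T$ not containing $R$, accepts $u$, has last window $Q$, and ends with a port facing $Q$.
\end{lemma}

\begin{proof}
We use induction on $k$. A bar denotes the image modulo $e$, and a \emph{lift} of a vector of $\bar T$ is a preimage in $T$. For a subspace $W$ of $\bar T$, let $W^+$ be its full preimage.

\smallskip
\noindent\textbf{A walk in the quotient.}
We first find a $(k-1)$-walk in $\bar T$ that lists the hyperplanes not containing $\bar R$ and has last window $\bar Q$. Note that $\bar Q$ is one of these hyperplanes. There are three cases.
\begin{itemize}
\item If $k=2$, the hyperplanes have dimension one. List a spanning vector of each, ending with one for $\bar Q$.
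\item If $k\ge3$ and $\dim\bar R=1$, apply Lemma~\ref{lem:light} in $\bar T$ with $L=q^{k-1}$, with a generator of $\bar R$ in place of $e$, and with any ports. The last window and $\bar Q$ are both complements of $\bar R$. Apply an automorphism of $\bar T$ that fixes $\bar R$ and maps the former to the latter.
\item If $k\ge3$ and $\dim\bar R\ge2$, apply the induction hypothesis to $\bar T$, $\bar R$, and $\bar Q$, with a nonzero vector of $\bar R\cap\bar Q$ in place of $e$, and with any port.
\end{itemize}
Write this walk as $w_1\cdots w_{m+k-2}$, with windows $W_i=\spn{w_i,\ldots,w_{i+k-2}}$ for $1\le i\le m$. We must list $W_1^+,\ldots,W_m^+=Q$, together with the $q^k$ hyperplanes of $T$ that avoid $e$.

\smallskip
\noindent\textbf{The initial part.}
Write $m=\mu k+t$ with $1\le t\le k$, and let $L=q^k-\mu$. Since $m<q^k$ and $k\ge2$, we have $\mu<q^k/2$. Hence $L>q^k/2\ge k$. By Lemma~\ref{lem:light}, there is a walk that accepts $u$, leads to a lift of $(w_1,\ldots,w_{k-1})$, and lists $L$ hyperplanes that avoid $e$. Let $X_1,\ldots,X_\mu$ be the remaining hyperplanes that avoid $e$.

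For $1\le j\le\mu$, the vectors $w_{jk},\ldots,w_{jk+k-1}$ span the sum of the distinct hyperplanes $W_{jk}$ and $W_{jk+1}$. Thus they form a basis of $\bar T$. Each has a unique lift in $X_j$. Let $\beta_j$ be the sequence of these $k$ lifts, which is a basis of $X_j$.

\smallskip
\noindent\textbf{The full runs.}
Extend the walk by appending
\[
e,\ \beta_1,\ e,\ \beta_2,\ \ldots,\ e,\ \beta_\mu.
\]
For $0\le j\le\mu$, let $b_1,\ldots,b_{k-1}$ be the last $k-1$ vectors after the first $j$ blocks $e,\beta_1,\ldots,e,\beta_j$ have been appended. They satisfy
\begin{equation}\label{eq:suffix}
\spn{\bar b_\ell,\ldots,\bar b_{k-1}}=\spn{w_{jk+\ell},\ldots,w_{jk+k-1}}\qquad(1\le\ell<k).
\end{equation}
For $j=0$ this follows from the choice of the initial part, and for $j\ge1$ it follows from the definition of $\beta_j$.

Suppose $j<\mu$. Appending $e,\beta_{j+1}$ creates $k+1$ windows. For $1\le\ell\le k$, the $\ell$-th is spanned by $b_\ell,\ldots,b_{k-1}$, the vector $e$, and lifts of the $\ell-1$ vectors $w_{jk+k},\ldots,w_{jk+k+\ell-2}$. By~\eqref{eq:suffix}, it equals $W_{jk+\ell}^+$. The last of the $k+1$ windows is $X_{j+1}$.

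\smallskip
\noindent\textbf{The last run.}
It remains to list $W_{\mu k+1}^+,\ldots,W_{\mu k+t}^+$. Take $b_1,\ldots,b_{k-1}$ as in~\eqref{eq:suffix} with $j=\mu$. Append the vector
\[
c=\begin{cases} e&\text{if }t=k,\\ b_t+e&\text{if }t<k,\end{cases}
\]
followed by arbitrary lifts of the $t-1$ vectors $w_{\mu k+k},\ldots,w_{\mu k+k+t-2}$. This creates $t$ windows. Each contains $e$, because it uses $c$, and also uses $b_t$ when $t<k$. By~\eqref{eq:suffix}, the image of the $\ell$-th one is $W_{\mu k+\ell}$. Hence that window is $W_{\mu k+\ell}^+$.

Every required hyperplane has now occurred exactly once. Each window has dimension $k$, so the sequence is a walk. Its last window is $W_m^+=Q$.

If $t=k$, the last $k-1$ vectors are lifts of $w_m,\ldots,w_{m+k-2}$. If $t<k$, they are $b_{t+1},\ldots,b_{k-1}$, then $b_t+e$, then the $t-1$ final lifts. In both cases their images span $W_m$, which has dimension $k-1$. Thus they form a port facing $Q$.
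\end{proof}

%=====================================================================
\section{Joining the walks}\label{sec:join}
%=====================================================================

We can now prove the existence part of the main result.

\begin{theorem}\label{thm:main}
For every prime power $q$ and all $1\le k<n$, there is a universal cycle for $\G_q(k,n)$.
\end{theorem}

Joining the walks in order gives one long walk. To close it up, we use the node $V_{k+1}$, all of whose hyperplanes are its children. These are listed by the classical cycle of Singer~\cite{Singer}, which we recall.

Let $\gamma$ be a primitive element of $K=\F_{q^{k+1}}$, and let $\theta=(q^{k+1}-1)/(q-1)$. Each hyperplane of $K$ has the form $\{y:\mathrm{Tr}(ay)=0\}$, where $a\ne0$ is unique up to a factor in $\F_q^*=\{\gamma^{\theta j}:j\in\mathbb{Z}\}$. Therefore the spaces
\begin{equation}\label{eq:singer}
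\gamma^i\spn{1,\gamma,\ldots,\gamma^{k-1}},\qquad 0\le i<\theta,
\end{equation}
are the $\theta$ hyperplanes of $K$, each occurring once.

\begin{lemma}\label{lem:singer}
Let $k\ge2$, let $T$ have dimension $k+1$, and let $0\ne e\in T$. Let $Q$ and $Q'$ be hyperplanes of $T$ that contain $e$, possibly equal. There is a $k$-walk that lists all hyperplanes of $T$, begins with a port facing $Q$ followed by $e$, and ends with a port facing $Q'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:singer}, the walk $1,\gamma,\ldots,\gamma^{\theta+k-2}$ lists the hyperplanes of $K$. Let $\epsilon=0$ if $Q=Q'$, and let $\epsilon=1$ otherwise. Replace the term $\gamma^\theta$ by $\gamma^\theta+\epsilon\gamma^{\theta-1}$. Every window that uses this term also uses $\gamma^{\theta-1}$, so no window changes.

Take $\gamma^{k-1}$ as the distinguished vector. It is the $k$-th term of the walk. Recall that $\gamma^\theta\in\F_q^*$, and that $\gamma^{-1},1,\gamma,\ldots,\gamma^{k-1}$ is a basis of $K$. Hence the first and last $k-1$ terms are ports, and they face
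\[
\spn{1,\gamma,\ldots,\gamma^{k-1}}\qquad\text{and}\qquad\spn{1+\epsilon\gamma^{-1},\gamma,\ldots,\gamma^{k-1}},
\]
respectively. These two hyperplanes contain $\gamma^{k-1}$, and they are equal if and only if $Q=Q'$. So there is an isomorphism $K\to T$ that maps them to $Q$ and $Q'$ and maps $\gamma^{k-1}$ to $e$. Apply it to the walk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $k=1$ is immediate. If $n=k+1$, then the cyclic sequence $1,\gamma,\ldots,\gamma^{\theta-1}$ is a universal cycle by~\eqref{eq:singer}, since $\gamma^\theta$ is a scalar. So assume $2\le k\le n-2$, and let $e=e_1$.

Let $T_1,\ldots,T_M$ be the cyclic order of level $1$ given by Theorem~\ref{thm:order}, rotated so that $T_1=V_{k+1}$. The node $T_1$ is heavy, so $T_M$ is light. Let $Q_i=T_i\cap T_{i+1}$, with indices modulo $M$. Each $Q_i$ contains $e$ and is a hyperplane of both $T_i$ and $T_{i+1}$.

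\begin{framed}
\noindent\textbf{Construction of a universal cycle for $\G_q(k,n)$}
\begin{enumerate}
\item Let $P$ be the walk of Lemma~\ref{lem:singer} for $T_1$, with $Q=Q_M$ and $Q'=Q_1$. Let $z^*$ be the port with which it begins.
\item For $i=2,\ldots,M$, let $u$ be the port with which $P$ currently ends. Choose a walk in $T_i$ that accepts $u$ as follows, and join it to $P$ by Lemma~\ref{lem:join}(a).
\begin{itemize}
\item If $T_i$ is light, use Lemma~\ref{lem:light} with $L=q^k$ and a port $z$ facing $Q_i$. For $i=M$, take $z=z^*$.
\item If $T_i$ is heavy, use Lemma~\ref{lem:heavy} with $R=V_{\rho(T_i)}$ and $Q=Q_i$.
\end{itemize}
\item Delete the first $k-1$ vectors of $P$, and read the rest cyclically.
\end{enumerate}
\end{framed}

We claim that once $T_i$ has been processed, $P$ lists the children of $T_1,\ldots,T_i$ and ends with a port facing $Q_i$. For $i=1$, this follows from Lemmas~\ref{lem:children} and~\ref{lem:singer}. For $i\ge2$, the port $u$ faces $Q_{i-1}$, so it lies in $T_i$. If $T_i$ is light, Lemma~\ref{lem:light} applies. If $T_i$ is heavy, then $T_{i+1}$ is light. Thus $e_2\notin Q_i$, whereas $e_2\in V_{\rho(T_i)}$, and Lemma~\ref{lem:heavy} applies. In either case the new walk lists the children of $T_i$ and ends with a port facing $Q_i$. This proves the claim.

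Each member of $\G_q(k,n)$ has exactly one parent, so after Step~2 the walk $P$ lists $\G_q(k,n)$. The walk from Step~1 has $\theta+k-1$ vectors and $\theta\ge k$, so no join alters its first $k$ vectors. Hence $P$ still begins with $z^*$ followed by $e$, and it leads to $z^*$. By Lemma~\ref{lem:join}(b), we may replace $z^*$ by the last $k-1$ vectors of $P$ without changing any window. The walk then begins and ends with the same $k-1$ vectors, so Step~3 produces a universal cycle.
\end{proof}

\begin{example}
Let $q=2$, $k=2$, and $n=4$, with $e_1,e_2,e_3,e_4$ written as $\mathtt{1},\mathtt{2},\mathtt{4},\mathtt{8}$. Here a port is a single vector. Table~\ref{tab:example} shows the construction of the cycle in Example~\ref{ex:first}, starting from $z^*=\mathtt{4}$.
\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l|l|l}
$i$ & $T_i$ & type & $Q_i$ & walk in $T_i$\\ \hline
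1 & $\spn{\mathtt{1},\mathtt{2},\mathtt{4}}$ & heavy & $\spn{\mathtt{1},\mathtt{4}}$ & $\mathtt{4\ 1253764}$\\
2 & $\spn{\mathtt{1},\mathtt{4},\mathtt{8}}$ & light & $\spn{\mathtt{1},\mathtt{8}}$ & $\mathtt{4\ C5D9}$\\
3 & $\spn{\mathtt{1},\mathtt{2},\mathtt{8}}$ & heavy & $\spn{\mathtt{1},\mathtt{8}}$ & $\mathtt{9\ 283A18}$\\
4 & $\spn{\mathtt{1},\mathtt{6},\mathtt{8}}$ & light & $\spn{\mathtt{1},\mathtt{E}}$ & $\mathtt{8\ 697F}$\\
5 & $\spn{\mathtt{1},\mathtt{2},\mathtt{C}}$ & heavy & $\spn{\mathtt{1},\mathtt{C}}$ & $\mathtt{F\ 2C3E1C}$\\
6 & $\spn{\mathtt{1},\mathtt{6},\mathtt{A}}$ & light & $\spn{\mathtt{1},\mathtt{A}}$ & $\mathtt{C\ 6D7B}$\\
7 & $\spn{\mathtt{1},\mathtt{4},\mathtt{A}}$ & light & $\spn{\mathtt{1},\mathtt{4}}$ & $\mathtt{B\ EAF4}$
\end{tabular}
\caption{The seven classes of $\G_2(2,4)$ and their walks. Each walk begins with the last vector of the previous one.}
\label{tab:example}
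\end{table}

%=====================================================================
\section{Generating the cycle}\label{sec:alg}
%=====================================================================

The construction does not require storing the tree or the cycle. In this section, ``polynomial'' means polynomial in $n$ and $\log q$. We assume that $\F_q$ is given explicitly.

\begin{theorem}\label{thm:alg}
Given a primitive polynomial over $\F_q$ of each degree up to $k+1$, a universal cycle for $\G_q(k,n)$ can be generated in polynomial amortized time per vector using polynomial space.
\end{theorem}

\begin{proof}
The cases $k=1$ and $k=n-1$ need only a counter, so assume $2\le k\le n-2$.

We first generate the nodes at level $1$. By Lemma~\ref{lem:children}, the children of a node $S$ at level $i$ can be found by running through the nonzero functionals on $S/V_{i-1}$, up to scalars. There are fewer than $2q^k$ of these, and $S$ has at least $q^k$ children. One counter for the light children and one for the heavy children suffice to interleave them.

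The choices in the proof of Theorem~\ref{thm:order} depend only on $S$, the previous node at level $i-1$, the first node at level $i-1$, and whether $S$ is last at its level. A depth-first traversal can maintain this information in polynomial space. The tree has fewer than $2N$ nodes, so the traversal takes polynomial amortized time per subspace. One traversal locates $T_1$ and $T_M$. A second, resumed at $T_1$ and wrapping around, supplies $T_2,\ldots,T_M$ with one node of lookahead.

Next consider the walks. The proof of Lemma~\ref{lem:flags} finds $g$ in polynomial time, since a permutation has at most $k(k-1)/2$ inversions. In Lemma~\ref{lem:light}, each $x_i$ and $d_i$ can be computed from $i$ by repeated squaring, apart from the $2k-2$ added terms, which are stored. Any vector or window of that walk is then found by linear algebra. The walk of Lemma~\ref{lem:singer} is computed in the same way from powers of $\gamma$.

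In Lemma~\ref{lem:heavy}, the number of windows in the quotient is $m=(q^k-q^{k-\dim\bar R})/(q-1)$, so $\mu$ and $t$ are known in advance. The unused hyperplanes are $X_j=U(x_{L+j})$. The walk in the quotient is read from left to right and has fewer windows than the walk being built. It is therefore produced on demand by a recursive generator. The recursion has depth less than $k$, and each level needs polynomial space and polynomial setup time.

Finally, a join changes only the last $k-1$ vectors generated so far, and these can be held in a buffer. Step~3 amounts to starting the output at the $k$-th vector.
\end{proof}

%=====================================================================
\section{Conclusion}\label{sec:conc}
%=====================================================================

We have shown that the $k$-dimensional subspaces of $\F_q^n$ have a universal cycle whenever $1\le k<n$, and that one can be generated in polynomial space. This answers the existence question raised by Chung, Diaconis, and Graham~\cite{CDG} for all parameters. The following questions remain.

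\begin{enumerate}
\item Is there a universal cycle for $\G_q(k,n)$ with a simple successor rule, one that computes the next vector from the previous $k$ vectors alone? Our generator keeps additional state.
\item Is there one in which the position of a given subspace can be found in polynomial time? For our cycles, this appears to require discrete logarithms in $\F_{q^k}$.
\item Does the method extend to affine flats of every dimension, or to the totally isotropic subspaces of a symplectic space?
\end{enumerate}

\end{document}
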